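\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Oz}{Oz}
\DeclareMathOperator{\rank}{rank}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
We prove that in characteristic zero the ozone group of a noetherian PI Artin--Schelter regular algebra of dimension $d$ is generated by $d$ elements. This bound is attained for every $d\geqslant 2$. Over an algebraically closed field of any characteristic, we determine all ozone groups occurring in a given PI degree. In characteristic zero we also determine all ozone groups of Koszul algebras of a given dimension.
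\end{abstract}

\title[Sharp bounds for ozone groups]{Sharp bounds for the ozone groups of PI Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The ozone group $\Oz(A)$ of an algebra $A$, due to Chan, Gaddis, Won and Zhang \cite{CGWZ24,CGWZ25}, consists of the automorphisms of $A$ which fix the center pointwise. Let $A$ be a noetherian PI Artin--Schelter regular algebra of PI degree $n$ over an algebraically closed field of characteristic zero. Then $\Oz(A)$ is finite \cite{Zhu23,CGWZ25}, and its order divides $n^2$ \cite[Theorem E]{CGWZ25}. Liu, Wu and Zhu proved that it is abelian \cite[Theorem 1.2]{LWZ25}. Later papers have studied the ozone groups of particular families, such as the algebras $B_q(f)$ \cite{GV26}, double Ore extensions \cite{Rub26} and quantum cluster algebras at roots of unity \cite{WY26}.

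Every finite abelian group is an ozone group \cite[Theorem B]{CGWZ25}; the construction there uses three dimensions for each cyclic factor. So any further restriction on the group has to involve the size of the algebra.

\begin{ques}
Which groups are ozone groups of noetherian PI Artin--Schelter regular algebras of a given dimension, or of a given PI degree?
\end{ques}

Our first result extends the theorem of Liu, Wu and Zhu to all fields, and bounds the group in terms of both invariants.

\begin{thm}\label{thm-A} (See Corollary \ref{cor-main})
Let $A$ be a noetherian PI Artin--Schelter regular algebra of dimension $d$ and PI degree $n$ over a field of characteristic $p\geqslant0$. Then
\[\Oz(A)\cong P\times \ZZ/n_1\times\cdots\times\ZZ/n_d,\qquad n_{i+1}\mid n_i,\quad p\nmid n_1,\]
where $n_1n_3n_5\cdots$ divides $n$, and $P$ is a finite abelian $p$-group of exponent dividing $n$ (trivial if $p=0$).
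\end{thm}

The main point is that $d$ cyclic factors suffice. This would be clear if $A$ were generated by $d$ homogeneous elements, but to our knowledge that is known only under extra hypotheses; see \cite{Kab25}. We use instead a counting argument of Chevalley--Warning type on the pole orders of trace series. It applies to arbitrary finite abelian groups of graded automorphisms of order prime to $p$, and needs no polynomial identity (Theorem \ref{thm-rank}).

The PI degree imposes no other restriction.

\begin{thm} (See Theorem \ref{thm-PI})
Over an algebraically closed field of characteristic $p\geqslant 0$, a group is the ozone group of a noetherian PI Artin--Schelter regular algebra of PI degree $n$ if and only if it has the form in Theorem \ref{thm-A} for some $d$.
\end{thm}

For instance, in characteristic zero $\ZZ/4\times(\ZZ/2)^2$ does not occur in PI degree $4$, although its order is $4^2$ and its exponent is $4$.

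For the dimension we obtain a complete answer among Koszul algebras. The almost square groups below are described in Definition \ref{def-almost}. They include all groups $H\times H$ and the groups $(\ZZ/2)^d$ with $d\geqslant2$.

\begin{thm} (See Theorem \ref{thm-Koszul})
Let $d\geqslant3$. Over an algebraically closed field of characteristic zero, a finite abelian group $G$ is the ozone group of a Koszul noetherian PI Artin--Schelter regular algebra of dimension $d$ if and only if either $G$ is generated by $d-1$ elements, or $G$ needs exactly $d$ generators and is almost square.
\end{thm}

Hence the bound $d$ is optimal. In characteristic zero and dimension $d\geqslant3$, one case of the question is left open: we do not know whether a non-Koszul algebra can realize a group which needs exactly $d$ generators and is not almost square.

\section{Preliminaries}

Except in Corollary \ref{cor-main}, the base field $\kk$ is algebraically closed of characteristic $p\geqslant 0$.

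Let $G$ be a finite abelian group. We write $G=G_p\times G_{p'}$, where $G_p$ is the Sylow $p$-subgroup (trivial if $p=0$), and $G[m]$ for the $m$-torsion subgroup. The \textbf{rank} of $G$ is its least number of generators; it is the largest rank of a Sylow subgroup. The \textbf{invariant factors} $n_1,n_2,\dots$ of $G$ are determined by $G\cong\prod_i\ZZ/n_i$ and $n_{i+1}\mid n_i$, with $n_i=1$ for $i>\rank G$. Put
\[\nu(G):=n_1n_3n_5\cdots.\]
We call $G$ a \textbf{square} if $G\cong H\times H$ for some $H$. When $p=0$, it is standard that $G$ is a square if and only if it admits a nondegenerate alternating bicharacter $G\times G\to\kk^\times$.

\begin{defn}
A noetherian connected graded algebra $A$ is \textbf{Artin--Schelter regular} (AS regular) of dimension $d$ if it has global dimension $d$ and, on either side, $\Ext^i_A(\kk,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$.
\end{defn}

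We do not require $A$ to be generated in degree one.

\begin{thm}\label{thm-SZ} (\cite[Theorem 1.1 and Corollary 1.2]{SZ94}, \cite[Theorem 6.3]{Lev92})
Over any field, a noetherian connected graded PI algebra of finite global dimension $d$ is an AS regular domain of GK dimension $d$, and is a finite module over its center.
\end{thm}

For such an algebra $A$, let $Z$ be the center, which is affine by the Artin--Tate lemma. Let $K$ be the fraction field of $Z$ and $D=A\otimes_ZK$. Then $D$ is a central division $K$-algebra of dimension $n^2$, where $n$ is the \textbf{PI degree} of $A$. The degree of any field extension of $K$ inside $D$ divides $n$. See \cite[Chapter 13]{MR01} for PI theory.

A nonzero element $a\in A$ is \textbf{normal} if $aA=Aa$. It defines $\eta_a\in\Oz(A)$ by $\eta_a(x)=axa^{-1}$, and $\eta_a$ determines $a$ up to $K^\times$.

\begin{lem}\label{lem-normal} \cite[Lemma 1.9 and \S1.3]{CGWZ25}
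Let $A$ and $B$ be noetherian PI AS regular algebras.
\begin{enumerate}
\item Every element of $\Oz(A)$ is of the form $\eta_a$, and preserves every $\ZZ^r$-grading of $A$.
\item $\Oz(A\otimes B)=\Oz(A)\times\Oz(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall the argument, to show that it works in any characteristic. By the Skolem--Noether theorem, $\sigma\in\Oz(A)$ satisfies $ax=\sigma(x)a$ for some $0\ne a\in A$ and all $x$. Order $\ZZ^r$. For homogeneous $x$, comparing highest and lowest terms shows that $\sigma(x)$ is homogeneous of the same degree. This proves (1). Theorem \ref{thm-SZ} applies to $A\otimes B$, whose center is $Z(A)\otimes Z(B)$. Its ozone automorphisms preserve the bigrading, hence both tensor factors. This proves (2).
\end{proof}

\section{Ozone groups and the PI degree}

\begin{lem}\label{lem-finite}
The ozone group of a noetherian PI AS regular algebra $A$ is finite.
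\end{lem}

\begin{proof}
By Lemma \ref{lem-normal}, $\Oz(A)$ is a closed subgroup of the linear algebraic group $\Aut_{gr}(A)$, which acts rationally on $A$. If it is infinite, then it contains a closed subgroup isomorphic to $\mathbb G_a$ or $\mathbb G_m$. The action of this subgroup is given by a $Z$-algebra homomorphism $\rho:A\to A[t^{\pm1}]$. Each $\rho(x)$ is integral over $Z$. As $A$ is a domain, the highest and lowest powers of $t$ in an integral equation show that $\rho(x)\in A$. So the subgroup acts trivially, a contradiction.
\end{proof}

Once finiteness is known, the argument of \cite[Lemma 3.3 and Theorem 3.4]{LWZ25} applies in every characteristic. We repeat it.

\begin{lem}\label{lem-beta}
Let $A$ be a noetherian PI AS regular algebra. Then $\Oz(A)$ is abelian, and it carries an alternating bicharacter $\beta$ with values in $\kk^\times$ such that
\begin{equation}\label{eq-beta}
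\sigma(b)=\beta(\sigma,\eta_b)\,b
\end{equation}
for all $\sigma\in\Oz(A)$ and all normal elements $b$.
\end{lem}

\begin{proof}
Let $a,b$ be normal and $u=aba^{-1}b^{-1}\in D$. By Lemma \ref{lem-finite}, $u^m\in K$ for some $m\geqslant 1$. Since $u$ has reduced norm $1$, we get $u^{mn}=1$, and so $u\in\kk^\times$. Thus $\eta_a$ and $\eta_b$ commute, and $\beta(\eta_a,\eta_b):=u$ has the required properties.
\end{proof}

\begin{lem}\label{lem-isotropic}
Let $\beta:G\times G\to\kk^\times$ be an alternating bicharacter on a finite abelian group. Then $\beta$ is trivial on $I\times I$ for some subgroup $I$ whose order is divisible by $\nu(G)$.
\end{lem}

\begin{proof}
Distinct Sylow subgroups are orthogonal, so let $G$ be a nontrivial $\ell$-group, written additively. We use induction on $|G|$. Write $G=\langle g\rangle\oplus G_1$ with $g$ of order $n_1$, and let $G_2=G_1\cap g^\perp$. Then $G_1/G_2$ is cyclic, and so is each $\ell^jG_1/\ell^jG_2$. Hence $\rank \ell^jG_2\geqslant\rank\ell^jG_1-1$ for all $j$. It follows that the $i$-th invariant factor of $G_2$ is divisible by $n_{i+2}$. So $\nu(G)$ divides $n_1\nu(G_2)$. Take $I=\langle g\rangle\oplus I_2$, where $I_2\leqslant G_2$ is given by induction.
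\end{proof}

\begin{prop}\label{prop-necessary}
Let $A$ be a noetherian PI AS regular algebra of PI degree $n$, and let $G=\Oz(A)$. Then $\nu(G_{p'})$ and the exponent of $G_p$ divide $n$.
\end{prop}

\begin{proof}
Choose $I\leqslant G_{p'}$ as in Lemma \ref{lem-isotropic}. The normal elements $a$ with $\eta_a\in I$ commute with each other, so they generate a field $L$ over $K$. Their classes form a subgroup of $L^\times/K^\times$ isomorphic to $I$. Since $K$ contains a primitive $|I|$-th root of unity, Kummer theory gives $[L:K]=|I|$. Hence $|I|$ divides $n$.

If $p>0$ and $\eta_a$ has order $p^j$, then $a^{p^j}$ is the first positive power of $a$ lying in $K$. So $K(a)/K$ is purely inseparable of degree $p^j$, and $p^j$ divides $n$.
\end{proof}

The next two constructions prove the converse. The first is a version in more variables of the algebras $B_q$ of \cite{CGWZ25} and $B_q(f)$ of \cite{GY25}. The use of the central element $\Omega$ to find the ozone group follows those papers and \cite{GV26}.

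\begin{prop}\label{prop-tame}
Let $G$ be a finite abelian group and let $n$ be a positive multiple of $\nu(G)$ with $p\nmid n$. Then $G$ is the ozone group of a noetherian PI AS regular algebra of PI degree $n$.
\end{prop}

\begin{proof}
We may assume $n>1$. Let $n_i$ be the invariant factors of $G$, and choose $s\geqslant1$ with $2s\geqslant\rank G$. Put
\[N_1=N_2=n/(n_3n_5\cdots),\qquad N_{2j-1}=N_{2j}=n_{2j-1}\quad(2\leqslant j\leqslant s).\]
Then $n_i\mid N_i\mid n$. Let $R$ be the tensor product of the $s$ quantum planes $\kk_{\zeta_j}[u_{2j-1},u_{2j}]$, where $\zeta_j$ has order $N_{2j}$, graded by $\deg u_i=n/n_i$. Let $Q$ be the quantum torus obtained by inverting the $u_i$. Write $i'$ for the other index in the same quantum plane as $i$, and set
\[U=u_1\cdots u_{2s},\qquad M_i=u_i^{n_i}\prod_{j\ne i'}u_j^{nn_j},\qquad h=\sum_{i=1}^{2s}M_i.\]
The $M_i$ are distinct monomials, none of which lies in $UR$. They all have degree $n+(2s-1)n^2>\deg U$. Moreover, $[M_i,u_j]=0$ for $j\ne i'$, and $[M_i,u_{i'}]\in UR$. Since $U$ is normal, $[h,R]\subseteq UR$.

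Adjoin to $Q$ a central variable $\Omega$ of degree $\deg h$, and put $w=U^{-1}(\Omega+h)$. Then
\[wr=(U^{-1}rU)w+U^{-1}[h,r]\qquad(r\in R).\]
So the subalgebra $A$ generated by $R$ and $w$ is a connected graded Ore extension of $R$, and is noetherian PI AS regular. Inverting the central elements $u_i^{N_i}$ gives $Q[\Omega]$. This algebra has center $\kk[u_1^{\pm N_1},\dots,u_{2s}^{\pm N_{2s}},\Omega]$ and PI degree $N_1N_3\cdots N_{2s-1}=n$.

Let $\sigma\in\Oz(A)$. The equality $\sigma(u_i)^{N_i}=u_i^{N_i}$ in the $\ZZ^{2s+1}$-graded domain $Q[\Omega]$ forces $\sigma(u_i)=\alpha_iu_i$ with $\alpha_i^{N_i}=1$. Since $\sigma$ fixes $\Omega=Uw-h$, we have
\[\sigma(h)-h\in UA\cap R=UR.\]
Thus $\sigma(M_i)=M_i$, that is, $\alpha_i^{n_i}=1$ for all $i$. The $\alpha_i$ determine $\sigma$. Conversely, if $\alpha_i^{n_i}=1$ for all $i$, then $u_i\mapsto\alpha_iu_i$, $\Omega\mapsto\Omega$ is an automorphism of $Q[\Omega]$ which fixes the center and rescales $w$. Hence $\Oz(A)\cong\prod_i\ZZ/n_i$.
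\end{proof}

\begin{prop}\label{prop-wild}
Let $p>0$, let $q$ be a power of $p$, and let $G$ be a finite abelian group of exponent dividing $q$. Then $G$ is the ozone group of a noetherian PI AS regular algebra of PI degree $q$.
\end{prop}

\begin{proof}
We may assume $q>1$. Write $G\cong\prod_{i=1}^m\ZZ/q_i$ with $q_i>1$, and put $k_i=q/q_i$. For a ring $S$ write $S_\epsilon=S[\epsilon]/(\epsilon^q)$. Let $R=\kk[s,t,x_1,\dots,x_m]$, where $\deg s=2$, $\deg t=1$ and $\deg x_i=k_i$. Define an algebra map $\phi=\sum_{j<q}\partial_j\epsilon^j:R\to R_\epsilon$ by
\[\phi(s)=s,\qquad\phi(t)=t+s\epsilon,\qquad\phi(x_i)=x_i(1+x_i\epsilon^{k_i})^{-1}.\]
Then $\partial_j$ has degree $j$. In the fraction field $F$ of $R$, put $\theta=t/s$ and $\xi_i=x_i^{-1}-\theta^{k_i}$. The extension of $\phi$ to $F$ fixes $s$ and the $\xi_i$, and sends $\theta$ to $\theta+\epsilon$. So the $\partial_j$ are the Hasse derivatives with respect to $\theta$, and in particular they commute.

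Let $B=\kk[y_1,\dots,y_{q-1}]$ be the graded bialgebra with $\deg y_j=j$ and $\Delta(y_j)=\sum_{i=0}^j y_i\otimes y_{j-i}$, where $y_0=1$. Then $R$ is a $B$-module algebra via $y_j\mapsto\partial_j$. Put $A=R\#B$. With $Y=\sum_j y_j\epsilon^j$, its commutation rule reads
\[Yr=\phi(r)Y\quad\text{in }A_\epsilon\qquad(r\in R).\]
Adjoining $y_1,y_2,\dots$ in turn exhibits $A$ as an iterated Ore extension of $R$ by derivations. The field $F_0=\kk(s,\xi_1,\dots,\xi_m,\theta^q)$ is central in $F\#B$, and $F\#B$ is a free right module of rank $q$ over the commutative ring $F_0\otimes B$. Hence $A$ is noetherian PI AS regular of PI degree at most $q$. Since $\theta^q$ is central and $\theta^{q/p}$ is not, $[K(\theta):K]=q$. So the PI degree is $q$.

Filter $A$ by giving $R$ order $0$ and $y_j$ order $j$. The associated graded ring is a polynomial ring. Let $\sigma=\eta_a\in\Oz(A)$. For $r\in R$ the element $r^q$ is central, so $\sigma(r)^q=r^q$. Thus $\sigma(r)$ has order $0$, and then $\sigma(r)=r$.

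Write $a=\sum_\alpha r_\alpha y^\alpha$ with $r_\alpha\in R$, and put $c_\sigma=Y\sigma(Y)^{-1}$. Then
\[c_\sigma a=YaY^{-1}=\sum_\alpha\phi(r_\alpha)y^\alpha.\]
Comparing orders gives $c_\sigma\in R_\epsilon$. Comparing coefficients then gives $\phi(r)=c_\sigma r$ for some $0\ne r\in R$. Also, $\sigma\mapsto c_\sigma$ is an injective homomorphism $\Oz(A)\to R_\epsilon^\times$.

Consider the factorial ring
\[S=\kk[s^{\pm1},\theta,x_1^{-1},\dots,x_m^{-1}]=\kk[s^{\pm1},\xi_1,\dots,\xi_m][\theta].\]
Write $r=r'\prod_i x_i^{l_i}$, where $l_i\in\ZZ$ and $r'\in S$ is divisible by none of the primes $x_i^{-1}$. Then $\phi(r')\in r'R_\epsilon$, so
\[\partial_j(r')\in S\cap r'S[x_1,\dots,x_m]=r'S.\]
For $j>0$ the operator $\partial_j$ lowers the degree in $\theta$, so $\partial_j(r')=0$. Therefore $c_\sigma=\prod_i(1+x_i\epsilon^{k_i})^{-l_i}$.

Conversely, $x_i$ is normal, and $c_{\eta_{x_i}}=(1+x_i\epsilon^{k_i})^{-1}$ has order $q_i$. These elements are independent, as one sees by setting all but one of the $x_i$ equal to zero. Hence $\Oz(A)\cong G$.
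\end{proof}

\begin{thm}\label{thm-PI}
A group $G$ is the ozone group of a noetherian PI AS regular algebra of PI degree $n$ if and only if $G$ is finite abelian and both $\nu(G_{p'})$ and the exponent of $G_p$ divide $n$.
\end{thm}

\begin{proof}
Necessity is given by Lemmas \ref{lem-finite} and \ref{lem-beta} and Proposition \ref{prop-necessary}. If $p=0$, sufficiency is Proposition \ref{prop-tame}. If $p>0$, write $n=qn'$, where $q$ is a power of $p$ and $p\nmid n'$. Realize $G_{p'}$ in PI degree $n'$ and $G_p$ in PI degree $q$. The tensor product has PI degree $n$, and its ozone group is $G$ by Lemma \ref{lem-normal}.
\end{proof}

\section{Ozone groups and the global dimension}

The first two results of this section do not need a polynomial identity. Pole orders of trace series are a standard tool in noncommutative invariant theory; compare \cite[\S1]{KKZ09} for the strict inequality below. The product expansion is a group-graded form of the classical Witt formula.

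\begin{lem}\label{lem-poles}
Let $A$ be a noetherian connected graded domain of finite global dimension and of GK dimension $d<\infty$. Let $X$ be a finite abelian group and $A=\bigoplus A_{i,\chi}$ an $(\mathbb N\times X)$-grading which refines the given one, and whose support in $X$ generates $X$. Then there are integers $e_\chi$, $\chi\in X$, such that the function
\[u(g)=\sum_{\chi:\ g(\chi)=1}e_\chi\qquad\text{on }X^*=\Hom(X,\mathbb C^\times)\]
satisfies $u(1)=d$ and $0\leqslant u(g)<d$ for $g\ne1$.
\end{lem}

\begin{proof}
Let $H=\sum_{i,\chi}(\dim A_{i,\chi})\chi t^i\in\ZZ[X][[t]]$. The minimal $(\mathbb N\times X)$-graded free resolution of $\kk$ shows that $H^{-1}$ is a polynomial in $t$, say of degree $L$. For $g\in X^*$, the image of $H$ under $g$ is therefore
\begin{equation}\label{eq-roots}
H_g(t)=\prod_{j=1}^L(1-\alpha_{g,j}t)^{-1},\qquad|\alpha_{g,j}|\leqslant1.
\end{equation}
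The inequality holds because $A$ has polynomial growth, so that $H_g$ converges for $|t|<1$.

Working one degree at a time, write
\[H=\prod_{m\geqslant1}\prod_{\chi\in X}(1-\chi t^m)^{-e_{m,\chi}},\qquad e_{m,\chi}\in\ZZ.\]
We claim that this product is finite. Put $E_m=\sum_\chi e_{m,\chi}\chi$ and $tH'/H=\sum_N s_Nt^N$. Let $\psi_k$ be the endomorphism $\chi\mapsto\chi^k$ of $\ZZ[X]$. Then $s_N=\sum_{m\mid N}\psi_{N/m}(mE_m)$. Since $\psi_k\psi_l=\psi_{kl}$, M\"obius inversion gives
\[mE_m=\sum_{k\mid m}\mu(k)\psi_k(s_{m/k}).\]
By \eqref{eq-roots}, $|g(s_N)|=|\sum_j\alpha_{g,j}^N|\leqslant L$ for all $g$ and $N$. As $g\circ\psi_k=g^k$ and $m$ has at most $2\sqrt m$ divisors, $|g(E_m)|\leqslant2L/\sqrt m$ for all $g$. By Fourier inversion the integers $e_{m,\chi}$ satisfy the same bound. So they vanish for large $m$, as claimed.

Put $e_\chi=\sum_me_{m,\chi}$. Then $u(g)$ is the order of the pole of $H_g$ at $t=1$. It is nonnegative by \eqref{eq-roots}, and $u(1)$ is the GK dimension $d$ \cite[\S2]{StZ97}.

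It remains to show that $u(g)<d$ for $g\neq1$. As $A$ is a domain, its support in $X$ is closed under multiplication, and hence equals $X$. Let $h_\chi(t)=\sum_i(\dim A_{i,\chi})t^i$. Multiplication by a nonzero element of $A_{m,\chi'}$ gives $h_{\chi'\chi}(t)\geqslant t^mh_\chi(t)$ for $0<t<1$. So the ratio of any two of the $h_\chi$ tends to $1$ as $t\to1^-$. For $g\ne1$ it follows that
\[\lim_{t\to1^-}\frac{H_g(t)}{H_1(t)}=\frac1{|X|}\sum_{\chi\in X}g(\chi)=0.\]
Hence $u(g)<u(1)$.
\end{proof}

\begin{thm}\label{thm-rank}
Let $A$ be a noetherian connected graded domain of finite global dimension and of GK dimension $d<\infty$. Let $G\leqslant\Aut_{gr}(A)$ be a finite abelian group with $p\nmid|G|$. Then $G$ is generated by $d$ elements.
\end{thm}

\begin{proof}
The eigenspaces of $G$ grade $A$ by $X=\Hom(G,\kk^\times)\cong G$. The support generates $X$ because the action is faithful. Take $e_\chi$ and $u$ as in Lemma \ref{lem-poles}. Then $\binom{u(g)}d$ equals $1$ for $g=1$ and $0$ otherwise.

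Let $\mathbf j=(j_\chi)_{\chi\in X}$ range over the families of nonnegative integers with sum $d$, and let $X_{\mathbf j}$ be the subgroup generated by the $\chi$ with $j_\chi>0$. Vandermonde's identity, which also holds for negative $e_\chi$, gives
\[\binom{u(g)}d=\sum_{\mathbf j:\ g(X_{\mathbf j})=1}\ \prod_{\chi\in X}\binom{e_\chi}{j_\chi}.\]
Summing over $g\in X^*$, we obtain
\begin{equation}\label{eq-count}
1=\sum_{\mathbf j}\,[X:X_{\mathbf j}]\prod_{\chi\in X}\binom{e_\chi}{j_\chi}.
\end{equation}
Each $X_{\mathbf j}$ has rank at most $d$. If a Sylow $\ell$-subgroup of $X$ had rank greater than $d$, then $\ell$ would divide every index in \eqref{eq-count}, which is impossible.
\end{proof}

\begin{cor}\label{cor-main}
Let $A$ be a noetherian PI AS regular algebra of dimension $d$ and PI degree $n$ over an arbitrary field $\kk$ of characteristic $p\geqslant0$. Then $G=\Oz(A)$ is finite abelian, $\rank G_{p'}\leqslant d$, and both $\nu(G_{p'})$ and the exponent of $G_p$ divide $n$.
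\end{cor}

\begin{proof}
The algebra $A\otimes\overline{\kk}$ is a finite module over its affine center $Z\otimes\overline{\kk}$. So it is noetherian PI AS regular with the same $d$ and $n$, and $G$ embeds in its ozone group. All the assertions pass to subgroups. Now apply Theorems \ref{thm-SZ}, \ref{thm-PI} and \ref{thm-rank}.
\end{proof}

From here until Example \ref{ex-charp} we assume $p=0$.

\begin{defn}\label{def-almost}
A finite abelian group $G$ is \textbf{almost square} if there are integers $m,c$ with $0\leqslant c\leqslant2m$ such that
\begin{enumerate}
\item $G\cong(\ZZ/2)^{2m}\times G_1$, where $G_1$ has a square subgroup $S_1$ with $G_1/S_1\cong(\ZZ/2)^c$;
\item $\rank(G/G[2])\leqslant\rank G-c$.
\end{enumerate}
\end{defn}

The case $c=0$ gives exactly the squares. In particular, an almost square group of odd order is a square. For odd $d\geqslant3$, the group $(\ZZ/2)^d$ is almost square with $c=1$.

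\begin{prop}\label{prop-extremal}
Let $A$ be a Koszul noetherian PI AS regular algebra of dimension $d$. If $G=\Oz(A)$ has rank $d$, then $G$ is almost square.
\end{prop}

\begin{proof}
The reciprocal of the Hilbert series of $A$ is a polynomial of degree $d$ by Koszulness. It vanishes to order $d$ at $1$ by Theorem \ref{thm-SZ}, so it is $(1-t)^d$. Thus $\dim A_1=d$, and the space $W\subseteq A_1\otimes A_1$ of relations has dimension $\binom d2$.

Choose a basis $x_1,\dots,x_d$ of $A_1$ in which $G$ is diagonal. Since $\rank G=d$, there is a prime $\ell$ such that $G$ contains all diagonal matrices of order $\ell$. Hence $W$ is the direct sum of its intersections with the planes $\langle x_i\otimes x_j,x_j\otimes x_i\rangle$, $i<j$, and of its intersection $W_0$ with the span of the $x_i\otimes x_i$.

Join $i$ and $j$ by an edge if $x_ix_j$ and $x_jx_i$ are linearly independent. If they are not joined, then $x_i$ and $x_j$ commute up to a nonzero scalar, because $A$ is a domain. Counting dimensions, $\dim W_0$ equals the number $c$ of edges.

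If $c=0$, then all $x_i$ are normal. So $\beta$ is nondegenerate by \eqref{eq-beta}, and $G$ is a square. This is the case if $\ell$ is odd, since the $x_i^2$ are then nonzero eigenvectors for distinct characters. So assume $\ell=2$.

\emph{Step 1: the edges are disjoint.} Let $i$ lie on $v$ edges, and let $g\in G$ change the sign of $x_i$ only. The traces of $g$ on $A_1$ and $W$ are $d-2$ and $\binom d2-2(d-1-v)$. Apply \eqref{eq-roots} to the $\ZZ/2$-grading defined by $g$. The Koszul resolution gives
\[\prod_{j=1}^d(1-\alpha_jt)=1-(d-2)t+\Big(\binom d2-2(d-1-v)\Big)t^2-\cdots\pm t^d\]
with $|\alpha_j|\leqslant1$. The last coefficient forces $|\alpha_j|=1$. The coefficients of $t$ and $t^2$ give $\sum_j(1-\alpha_j)=2$ and $\sum_j(1-\alpha_j^2)=4v$. For $|\alpha|=1$ and $\alpha\ne1$,
\[\operatorname{Re}(1-\alpha^2)=2(1+\operatorname{Re}\alpha)(1-\operatorname{Re}\alpha)<4\operatorname{Re}(1-\alpha).\]
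Hence $4v<8$, so $v\leqslant1$.

\emph{Step 2: if a set $J$ of indices contains no edge, then the $x_j^2$, $j\in J$, are linearly independent.} Otherwise take a minimal dependent $J$. It supports a relation $\sum_{j\in J}a_jx_j^2=0$ which is unique up to a scalar and has all $a_j\ne0$. For $i\in J$, conjugation by $x_i$ in $D$ rescales each term and fixes the $i$-th one. So it fixes all terms, and $x_ix_j=\pm x_jx_i$ for $i,j\in J$.

In the Koszul dual $A^!$, factor out the generators with index outside $J$. The quotient is a skew polynomial ring in $|J|$ variables with parameters $\pm1$, modulo $|J|-1$ linear combinations of the squares of the variables. These squares generate a central polynomial ring, over which the skew polynomial ring is free. So the quotient is infinite-dimensional, which contradicts $\dim A^!=2^d$.

\emph{Step 3: normal elements.} Let $x,y$ be the generators at the ends of an edge. Let $J$ be any maximal edge-free set containing the index of $x$. Then $|J|=d-c$, and by Step 2 the $x_j^2$, $j\in J$, are a basis of the span of $x_1^2,\dots,x_d^2$. Write $y^2=\sum_{j\in J}a_jx_j^2$. The coefficient of $x^2$ is nonzero, by Step 2 with $y$ in place of $x$. Uniqueness of this expression has the following consequence.
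\begin{itemize}
\item[$(*)$] A $\kk$-automorphism of $D$ which rescales $y$ and all $x_j$, $j\in J$, multiplies $x^2$, $y^2$ and all $x_j^2$ with $a_j\ne0$ by the same scalar.
\end{itemize}

Apply $(*)$ to conjugation by $x_j$, where $a_j\ne0$ and $x_j\ne x$. The scalar is $1$, so $x_j$ commutes with $x$ and $y$ up to sign, and $x_j^2$ commutes with both. The expression for $y^2$ now shows that $x^2$ and $y^2$ commute with $x$ and $y$. Therefore $w_+=xy+yx$ commutes with $x$ and $y$, while $w_-=xy-yx$ anticommutes with them. Both are nonzero.

By Step 1, every other generator $z$ satisfies $xz=q_xzx$ and $yz=q_yzy$ for some $q_x,q_y\in\kk^\times$. Hence $x^2$, $y^2$ and $w_\pm$ are normal. Choosing $J$ to contain the index of $z$ and applying $(*)$, we get $q_x^2=q_y^2$. Consider the following elements of $G$:
\[\varepsilon=\eta_{w_-}\eta_{w_+}^{-1},\qquad\kappa=\eta_{w_+}\eta_{x^2}^{-1}.\]
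The first changes the signs of $x$ and $y$ and fixes the other generators. The second fixes $x$ and $y$ and multiplies $z$ by $q_y/q_x=\pm1$, so $\kappa\in G[2]$. If $\tau\in G$ multiplies $x,y$ by $\tau_x,\tau_y$, then \eqref{eq-beta} and $(*)$ give
\begin{equation}\label{eq-edge}
\beta(\tau,\varepsilon)=1,\qquad\beta(\tau,\kappa)=\tau_y/\tau_x,\qquad\tau_x^2=\tau_y^2.
\end{equation}

\emph{Step 4: the group.} An element of the radical of $\beta$ fixes all normal elements. In particular it fixes the generators lying on no edge, and the elements $x^2$ and $w_+$ of every edge. With \eqref{eq-edge}, this shows that the radical is the group $(\ZZ/2)^c$ generated by the $c$ elements $\varepsilon$.

Pairing the $c$ elements $\kappa$ with sign changes shows that the restriction of $\beta$ to the $\mathbb F_2$-space $G[2]$ has rank $2m\geqslant c$. Let $U\cong(\ZZ/2)^{2m}$ be a complement in $G[2]$ to the radical of this restriction. Then $G=U\times U^\perp$, and $U^\perp$ modulo its radical $(\ZZ/2)^c$ is a square. By duality, $U^\perp$ has a square subgroup with quotient $(\ZZ/2)^c$. Finally, by the last equality in \eqref{eq-edge}, squaring embeds $G/G[2]$ in $(\kk^\times)^{d-c}$. So $G$ is almost square.
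\end{proof}

The algebras needed for the converse are twists in the sense of \cite{Zha96}. Let $A$ be a Koszul noetherian PI AS regular algebra with a compatible grading by a finitely generated abelian group $\Gamma$, generated by the support. Then $T=\Hom(\Gamma,\kk^\times)$ acts faithfully on $A$.

Let $b$ be an alternating bicharacter on $\Gamma$ whose values are $N$-th roots of unity. Its upper triangular part with respect to a cyclic decomposition of $\Gamma$ is a bicharacter $b_0$ with $b_0^N=1$ and $b(\alpha,\gamma)=b_0(\alpha,\gamma)/b_0(\gamma,\alpha)$. Let $A^b$ be $A$ with the product $f*f'=b_0(\deg f,\deg f')ff'$. Twisting the Koszul resolution shows that $A^b$ is Koszul of the same global dimension. The $N$-th powers of homogeneous generators of $Z$ generate an affine central subalgebra over which $A^b$ is finite. So $A^b$ is noetherian PI AS regular.

Let $Q$ be the localization of $A$ at its nonzero $\Gamma$-homogeneous central elements. It suffices to invert their $N$-th powers, so $Q^b$ is a central localization of $A^b$.

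\begin{lem}\label{lem-twist}
Let $\Gamma_0\leqslant\Gamma$ be a subgroup of finite index generated by degrees of nonzero homogeneous central elements of $A$. Suppose that each $\tau\in T$ which is trivial on $\Gamma_0$ acts as conjugation by a unit $v_\tau\in Q$ of $\Gamma$-degree $0$. Then
\[T\cap\Oz(A^b)=\Hom(\Gamma/\Gamma_1,\kk^\times),\]
where $\Gamma_1$ is the radical of the restriction of $b$ to $\Gamma_0$.
\end{lem}

\begin{proof}
It suffices to show that the center of $Q^b$ has support $\Gamma_1$. An element $0\ne f\in Q_\gamma$ is central in $Q^b$ if and only if
\[fa=b(\alpha,\gamma)af\quad\text{in }Q\text{, for all }\alpha\in\Gamma\text{ and }a\in Q_\alpha.\]
Suppose that this holds. Taking $a$ central gives $b(\Gamma_0,\gamma)=1$. Taking $a=v_\tau$ gives $\tau(\gamma)=1$ for all $\tau$ trivial on $\Gamma_0$, so $\gamma\in\Gamma_0$. Thus $\gamma\in\Gamma_1$. Conversely, for $\gamma\in\Gamma_1$ take $f=v_\tau z$, where $\tau=b(-,\gamma)$ and $z$ is a central unit of $Q$ of degree $\gamma$.
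\end{proof}

The next fact is an instance of the classical interlacing rule for subgroups with cyclic quotient.

\begin{lem}\label{lem-square}
Every finite abelian group $G$ has a square subgroup $S$ with $G/S$ cyclic.
\end{lem}

\begin{proof}
We may assume that $G$ is an $\ell$-group, with invariant factors $\ell^{\lambda_i}$. Let $F(k)$ be the length of $[0,k]\cap\bigcup_{j\text{ odd}}[\lambda_{j+1},\lambda_j]$. Define $\phi:G\to\mathbb Q/\ZZ$ by sending the $i$-th generator to $\ell^{-F(\lambda_i)}$, and let $S=\ker\phi$. Then
\[\log_\ell|\phi(G[\ell^k])|=\max_i\big(F(\lambda_i)-\max(\lambda_i-k,0)\big)=F(k).\]
Indeed, no term exceeds $F(k)$, because $F$ has slopes $0$ and $1$. Equality holds for $i=j$ if $k\in[\lambda_{j+1},\lambda_j]$ with $j$ odd, and otherwise for the largest $\lambda_i\leqslant k$. Therefore
\[\log_\ell|S[\ell^k]|=\sum_j\min(k,\lambda_j)-F(k)=2\sum_{j\text{ even}}\min(k,\lambda_j)\]
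for all $k\geqslant0$. So $S$ is a square.
\end{proof}

\begin{thm}\label{thm-Koszul}
Let $p=0$ and $d\geqslant3$. A finite abelian group $G$ is the ozone group of a Koszul noetherian PI AS regular algebra of dimension $d$ if and only if $\rank G<d$, or $\rank G=d$ and $G$ is almost square.
\end{thm}

\begin{proof}
Necessity follows from Corollary \ref{cor-main} and Proposition \ref{prop-extremal}.

A quantum plane at a primitive $m$-th root of unity has ozone group $(\ZZ/m)^2$ \cite[Example 1.2]{CGWZ25}. By Lemma \ref{lem-normal}, every square of rank at most $d$ is realized by a tensor product of quantum planes and a polynomial ring. So assume that $G$ is not a square, and write it additively.

\emph{Case 1: $\rank G<d$.} Take $S$ as in Lemma \ref{lem-square}, of index $m>1$. Choose a surjection $\pi:\Gamma=\ZZ^{d-1}\to G$, and let $\Gamma_0=\pi^{-1}(S)$. There is a basis $\gamma_0,\dots,\gamma_{d-2}$ of $\Gamma$ with $\Gamma_0=\langle m\gamma_0,\gamma_1,\dots,\gamma_{d-2}\rangle$. Pull back to $\Gamma_0$ a nondegenerate alternating bicharacter on $S$; its radical is $\ker\pi$. By extracting $m$-th roots, extend it to an alternating bicharacter $b$ on $\Gamma$.

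Let $\zeta\in\kk^\times$ have order $m$, and let
\[A=\kk[z_1,\dots,z_{d-2}]\langle x,y\rangle/(xy-\zeta yx-z_1^2),\]
with the $z_j$ central. This is a Koszul iterated Ore extension of dimension $d$, in which $x^m$ and $y^m$ are central. Grade it by
\[\deg x=\gamma_0,\qquad\deg y=2\gamma_1-\gamma_0,\qquad\deg z_j=\gamma_j.\]
The element $w=xy-yx$ satisfies $wx=\zeta^{-1}xw$ and $wy=\zeta yw$. So the powers of $wz_1^{-2}$ provide the units required in Lemma \ref{lem-twist}, and $T\cap\Oz(A^b)\cong G$.

The generators have distinct $\Gamma$-degrees. By Lemma \ref{lem-normal}, every $\sigma\in\Oz(A^b)$ therefore rescales them. The twisted relation forces the product of the scalars at $x$ and $y$ to be the square of the scalar at $z_1$. Hence $\sigma\in T$, and $\Oz(A^b)\cong G$.

\emph{Case 2: $G$ is almost square of rank $d$.} Write $G=U\oplus G_1$ with $U\cong(\ZZ/2)^{2m}$, and take $S_1$ and $c>0$ as in Definition \ref{def-almost}. The Sylow subgroups of odd order have rank at most $d-c$, so the Sylow $2$-subgroup has rank $d$. Choose a subgroup $\Delta\leqslant U$ with basis $\delta_1,\dots,\delta_c$. It is a direct summand of $G$ with a complement of rank $d-c$. So there is a surjection
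\[\pi:\Gamma=\ZZ^{d-c}\oplus\Delta\to G\]
which is the identity on $\Delta$. Let $S=U\oplus S_1$ and $\Gamma_0=\pi^{-1}(S)$. As $G/S\cong(\ZZ/2)^c$, there is a basis $\gamma_1,\dots,\gamma_{d-c}$ of $\ZZ^{d-c}$ with
\[\Gamma_0=\langle2\gamma_1,\dots,2\gamma_c,\gamma_{c+1},\dots,\gamma_{d-c}\rangle\oplus\Delta.\]
Give $S$ the orthogonal sum of nondegenerate alternating bicharacters on $U$ and $S_1$, and pull it back to $\Gamma_0$. Its radical is $\ker\pi$. Since $\pi(2\gamma_i)\in2G\subseteq S_1$, each $2\gamma_i$ is orthogonal to $\Delta$. So the bicharacter extends to an alternating bicharacter $b$ on $\Gamma$: put $b(\gamma_i,\Delta)=1$ for $i\leqslant c$, and extract roots on $\ZZ^{d-c}$.

Let
\[A=\bigotimes_{i=1}^c\kk\langle x_i,y_i\rangle/(x_i^2-y_i^2)\ \otimes\ \kk[z_{c+1},\dots,z_{d-c}].\]
The $i$-th factor is the quantum plane on the anticommuting elements $x_i\pm y_i$. So $A$ is Koszul noetherian PI AS regular of dimension $d$. Grade it by
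\[\deg x_i=\gamma_i,\qquad\deg y_i=\gamma_i+\delta_i,\qquad\deg z_j=\gamma_j.\]
The degrees of the central elements $x_i^2$, $x_iy_i+y_ix_i$ and $z_j$ generate $\Gamma_0$. Conjugation by the degree zero unit $(x_iy_i-y_ix_i)(x_iy_i+y_ix_i)^{-1}$ changes the signs of $x_i$ and $y_i$ and fixes the other generators. These $c$ automorphisms generate the annihilator of $\Gamma_0$ in $T$. By Lemma \ref{lem-twist}, $T\cap\Oz(A^b)\cong G$.

This group is diagonal and its Sylow $2$-subgroup has rank $d$, so it contains all sign changes of the generators. Since $\Oz(A^b)$ is abelian, it is diagonal as well. As $x_i^2$ and $y_i^2$ are proportional in $A^b$, every diagonal automorphism lies in $T$. Hence $\Oz(A^b)\cong G$.
\end{proof}

Together with the quantum plane, Theorem \ref{thm-Koszul} shows that $(\ZZ/2)^d$ occurs in dimension $d$ for every $d\geqslant2$. Our last example shows that the rank bound in Corollary \ref{cor-main} cannot be extended to $G_p$. It also shows that $|\Oz(A)|$ need not divide $n^2$ in positive characteristic.

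\begin{ex}\label{ex-charp}
Let $p>0$ and $m\geqslant2$, and let $\lambda_1,\dots,\lambda_m\in\kk$ be distinct. Put $a_i=x-\lambda_iz$ and
\[A=\kk[x,z][y;\delta],\qquad\delta(z)=0,\quad\delta(x)=a_1\cdots a_m,\]
with $\deg x=\deg z=1$ and $\deg y=m-1$. Then $A$ is noetherian AS regular of dimension $3$. It is free of rank $p$ over the commutative subring $\kk[x^p,z,y]$, so it is PI of degree at most $p$.

Each $a_i$ is normal. The automorphism $\eta_{a_i}$ fixes $x$ and $z$ and sends $y$ to $y-\prod_{j\ne i}a_j$. These $m$ products are linearly independent, so $\Oz(A)$ contains $(\ZZ/p)^m$. By Proposition \ref{prop-necessary} the PI degree is exactly $p$. Thus ozone groups have unbounded rank already in dimension $3$ and PI degree $p$.
\end{ex}

\end{document}
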